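\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}

\title{A short proof of growth for anti-parallel vortex tube Euler flows in all dimensions $d \geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gustafson, Miller and Tsai proved power-law lower bounds, in each dimension $d \geq 3$, for the radial moment of an axisymmetric, swirl-free Euler flow whose scalar vorticity is odd across a plane and has one sign above it. We give a short proof, by subtracting an explicit potential flow from the velocity and discarding a square. It uses neither the Biot--Savart law nor conservation of energy. It also gives better rates: $t/\log t$ for $d=3$, first obtained by Egamberganov and Yao, and $t$ for all $d \geq 4$.
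\end{abstract}

\tableofcontents

\section{Introduction}

The velocity $u$ and pressure $p$ of an ideal fluid filling $\R^d$, $d \geq 3$, obey the Euler equations
\begin{equation} \label{euler}
  \p_t u + (u \cdot \nabla) u + \nabla p = 0, \qquad
  \nabla \cdot u = 0, \qquad u|_{t=0} = u^0 .
\end{equation}
This note gives a simpler proof of the main theorem of Gustafson, Miller and Tsai~\cite[Theorem 1.4]{GMT}, which bounds from below the rate at which two colliding vortex rings spread outward.

\subsection{Axisymmetric flows without swirl}

Let $z = x_d$, and let $r$ be the distance to the $z$-axis. A vector field is axisymmetric and swirl-free if it can be written as $u = u_r(r,z) e_r + u_z(r,z) e_z$. The incompressibility condition and the scalar vorticity are then
\begin{equation} \label{divcurl}
  \p_r (r^{d-2} u_r) + \p_z (r^{d-2} u_z) = 0, \qquad
  \om = \p_r u_z - \p_z u_r .
\end{equation}
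The curl of~\eqref{euler} reads $\p_t \om + \p_r(u_r \om) + \p_z(u_z \om) = 0$, or equivalently
\begin{equation} \label{transport}
  (\p_t + u \cdot \nabla) \frac{\om}{r^{d-2}} = 0 .
\end{equation}

\subsection{Smooth anti-parallel solutions}

Our hypotheses are those of~\cite{GMT}. The initial velocity $u^0 \in H^s(\R^d)$, $s > 2 + \frac d2$, is divergence-free, axisymmetric and swirl-free. Its vorticity $\om^0 \not\equiv 0$ satisfies
\begin{equation} \label{sign}
  \om^0(r,-z) = -\om^0(r,z), \qquad \om^0 \geq 0 \ \text{ on } \Pi_+ := [0,\infty)^2,
\end{equation}
and
\begin{equation} \label{size}
  A := \left\| \frac{\om^0}{r^{d-2}} \right\|_{L^\infty} < \infty, \qquad
  \iint_{\Pi_+} (1 + z + r^{d-1}) \, \om^0 \, dr dz < \infty .
\end{equation}
Throughout, $u \in C([0,T_{max});H^s) \cap C^1([0,T_{max});H^{s-1})$ is the unique maximal solution of~\eqref{euler} given by the standard local theory. It remains axisymmetric and swirl-free. For $d = 3,4$ it is known that $T_{max} = \infty$ (see \cite[Section 1.2]{GMT} for references), but this plays no part in the argument.

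The velocity satisfies
\begin{equation} \label{bc}
  u_r(0,z,t) = 0, \qquad u_z(r,0,t) = 0 .
\end{equation}
The first condition comes from axisymmetry. For the second, \eqref{sign} shows that $u^0$ and its mirror image in $\{z=0\}$ have the same curl. Both are divergence-free and in $L^2$, so they coincide, and uniqueness propagates this symmetry.

\subsection{Results}

Define the radial and vertical moments
\[
  R(t) = \iint_{\Pi_+} r^{d-1} \om \, dr dz, \qquad
  Z(t) = \iint_{\Pi_+} z \, \om \, dr dz .
\]

\begin{theorem} \label{lower}
Let $u$ be as above, with \eqref{sign} and \eqref{size}. There is $c = c(\om^0,d) > 0$ such that for all $t \in [0,T_{max})$,
\begin{equation} \label{rates}
  R(t) \geq c \, \frac{1+t}{\log(2+t)} \quad \text{if } d = 3, \qquad\quad
  R(t) \geq c \, (1+t) \quad \text{if } d \geq 4 .
\end{equation}
In particular, for each $\epsilon > 0$ there is $C = C(\om^0,\epsilon,d) > 0$ with
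\begin{equation} \label{old}
  R(t) \geq C (1+t)^{b_d - \epsilon}, \qquad
  b_3 = \frac34, \quad b_4 = \frac23, \quad b_d = \frac{d}{d^2-2d-2} \ \ (d \geq 5).
\end{equation}
\end{theorem}

The bounds~\eqref{old} are exactly \cite[Theorem 1.4]{GMT}. They follow from~\eqref{rates} because every $b_d < 1$.

\begin{remark}
The idea of using the decrease of $Z$ to force the growth of $R$ in this setting is due to Choi and Jeong~\cite{CJ}, who obtained the exponent $\frac{2}{15} - \epsilon$ for $d=3$. A planar precursor is~\cite{ISG}. In~\cite{CJ} and~\cite{GMT}, $\dot R$, $\dot Z$ and the energy are written as double integrals of the vorticity against Biot--Savart kernels. The proof in~\cite{GMT} then needs monotonicity and asymptotics of elliptic-type integrals, a bound for a logarithmic singularity, and a splitting of the energy into two regions, with separate interpolations for $d=3$ and $d \geq 4$. All of these steps are avoided here.
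\end{remark}

\begin{remark}
The closest earlier work is that of Egamberganov and Yao~\cite{EY}, who proved the $d=3$ case of~\eqref{rates}, also for less regular solutions. They found the formulas for $\dot Z$ and $\dot R$ in terms of the velocity: for $d=3$, Proposition~\ref{zprop} and the case $V=0$ of Proposition~\ref{rprop} are theirs. They apply the Cauchy--Schwarz inequality to $\dot R = \int_0^\infty r u_r(r,0,t)^2 dr$ on a window $(1+t)^{-1/3} \lec r \lec 1+t$, whose ends correspond to their upper bounds $\|u_r\|_{L^\infty} \lec (1+t)^{1/3}$ and $R \lec (1+t)^2$. They must then prove that the integral of $u_r(r,0,t)$ over this window stays bounded below.

The new step here removes the need for any such estimate of the velocity. Subtracting a potential flow $V$ from $u$ does not change the vorticity, so the integration by parts which computes $\dot R$ applies equally to $u - V$. It gives
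\begin{equation} \label{key}
  \frac{\dot R}{d-1} \geq \iint_{\Pi_+} r^{d-2} V_r \, \om \, dr dz
  - \frac12 \int_0^\infty r^{d-2} V_z(r,0)^2 \, dr .
\end{equation}
The right side does not contain $u$. For one explicit $V$, it is bounded below in every dimension by Chebyshev's inequality and the bound $\om \leq A r^{d-2}$.
\end{remark}

\begin{remark}
More is known for compactly supported vorticity in $d=3$. Cao, Fan and Qin~\cite{CFQ} combine the estimates of~\cite{GMT} with two further monotone moments to reach the rate $t^{3/2} (\log t)^{-5/2}$. Del Pino, Juneman, Musso and Wei~\cite{DJMW} construct particular vortex patches for which $R$ grows like $t^2$. For $d \geq 4$ we know of no earlier improvement of~\eqref{old}.
\end{remark}

\subsection{Organization}

Section~\ref{moments} differentiates the two moments and shows that $Z$ does not increase. Section~\ref{growth} proves~\eqref{key}, chooses $V$, and deduces Theorem~\ref{lower}. The appendix is not needed for the theorem. It shows that bringing back conservation of energy improves the rate to $t^{(d-1)/2}$.

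\subsection{Notation}

Constants implied by $\lec$ and $\gec$ depend only on $d$ and $\om^0$. We integrate by parts on the squares $Q_\rho = [0,\rho]^2$, and write $\Gamma_\rho = \{ (r,z) \in \Pi_+ : \max(r,z) = \rho \}$ for their two outer sides. By Fubini's theorem,
\begin{equation} \label{outer}
  \iint_{\Pi_+} |F| \, dr dz < \infty \quad \implies \quad
  \int_{\Gamma_\rho} |F| \to 0 \ \text{ along some sequence } \rho \to \infty .
\end{equation}

\section{Moments of the vorticity} \label{moments}

\subsection{Transport}

On compact time intervals $u$ and $\nabla u$ are bounded. The flow map $X_t$ therefore moves particles at bounded speed. It preserves the volume $r^{d-2} dr dz$ and, by~\eqref{bc}, the interior of $\Pi_+$. So~\eqref{transport} gives
\begin{equation} \label{push}
  0 \leq \om \leq A r^{d-2} \ \text{ on } \Pi_+, \qquad
  \iint_{\Pi_+} f \, \om \, dr dz = \iint_{\Pi_+} (f \circ X_t) \, \om^0 \, dr dz
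\end{equation}
for measurable $f \geq 0$. In particular, the mass
\[
  m := \iint_{\Pi_+} \om \, dr dz \in (0,\infty)
\]
is constant. Now take $f = r^{d-1}$ and $f = z$. By~\eqref{size} and dominated convergence, $R$ and $Z$ are finite and $C^1$, with
\begin{equation} \label{dots}
  \dot R = (d-1) \iint_{\Pi_+} r^{d-2} u_r \, \om \, dr dz, \qquad
  \dot Z = \iint_{\Pi_+} u_z \, \om \, dr dz .
\end{equation}
Both integrals converge absolutely.

\subsection{Monotonicity of the vertical moment}

\begin{proposition} \label{zprop}
For $t \in [0,T_{max})$,
\[
  -\dot Z = (d-2) \iint_{\Pi_+} \frac{u_r^2}{r} \, dr dz
  + \frac12 \int_0^\infty u_z(0,z,t)^2 \, dz .
\]
In particular, $Z(t) \leq Z(0)$.
\end{proposition}

\begin{proof}
By~\eqref{divcurl},
\[
  u_z \om + (d-2) \frac{u_r^2}{r} = \frac12 \p_r (u_z^2 - u_r^2) - \p_z (u_r u_z).
\]
Integrate over $Q_\rho$, $\rho > 1$. By~\eqref{bc}, the side $z=0$ contributes nothing, and the side $r=0$ contributes $-\frac12 \int_0^\rho u_z(0,z,t)^2 dz$. The part of $\Gamma_\rho$ where $r<1$ has length one, so the contribution of $\Gamma_\rho$ is bounded in absolute value by
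\[
  \int_{\Gamma_\rho} |u|^2 \leq \int_{\Gamma_\rho} r^{d-2} |u|^2 + \sup_{\Gamma_\rho} |u|^2 .
\]
Since $u \in H^s(\R^d)$ is square integrable and vanishes at infinity, this tends to zero along a sequence, by~\eqref{outer}. The formula follows from~\eqref{dots} and monotone convergence.
\end{proof}

\section{Lower bounds for the radial moment} \label{growth}

\subsection{Subtracting a potential flow}

\begin{proposition} \label{rprop}
Let $V$ be a smooth, axisymmetric, swirl-free vector field on $\{z \geq 0\} \subset \R^d$ with zero divergence and zero curl. Suppose $V$ is square integrable on this half-space and on its boundary. Then at each $t \in [0,T_{max})$,
\begin{equation} \label{exact}
  \frac{\dot R}{d-1} = \iint_{\Pi_+} r^{d-2} V_r \, \om \, dr dz
  + \frac12 \int_0^\infty r^{d-2} \left[ (u_r - V_r)^2 - V_z^2 \right]_{z=0} dr .
\end{equation}
In particular, \eqref{key} holds.
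\end{proposition}

\begin{proof}
The field $w = u - V$ satisfies~\eqref{divcurl} with the same $\om$ as $u$. Hence
\begin{equation} \label{flux}
  r^{d-2} w_r \, \om = \p_r \left( r^{d-2} w_r w_z \right)
  + \frac12 \p_z \left( r^{d-2} (w_z^2 - w_r^2) \right).
\end{equation}
Integrate over $Q_\rho$. The side $r=0$ contributes nothing. Since $r^{d-2}|w|^2$ is integrable on $\Pi_+$, the contribution of $\Gamma_\rho$ tends to zero along a sequence, by~\eqref{outer}. On the side $z=0$ we have $w_z = -V_z$, by~\eqref{bc}. In the limit,
\[
  \iint_{\Pi_+} r^{d-2} (u_r - V_r) \, \om \, dr dz
  = \frac12 \int_0^\infty r^{d-2} \left[ (u_r - V_r)^2 - V_z^2 \right]_{z=0} dr .
\]
Here the left side converges absolutely because $w$ and $\om$ are in $L^2$ of the half-space, and on the right we used monotone convergence for each square. Now apply~\eqref{dots}.
\end{proof}

\subsection{The flow of a line source}

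To make use of~\eqref{key}, we want $r^{d-2} V_r \gec 1$ on a set carrying much of the vorticity. A uniform source along the whole axis has $r^{d-2} V_r$ constant, but is singular in the fluid. We keep only a segment of it lying below the plane. For $L \geq 2$, let
\[
  V^L = \int_1^L \frac{r \, e_r + (z+a) \, e_z}{\left[ r^2 + (z+a)^2 \right]^{d/2}} \, da .
\]
The integrand is a constant multiple of the gradient of the harmonic function $|x + a e_z|^{2-d}$, and $V^L = O(|x|^{1-d})$ at infinity. So Proposition~\ref{rprop} applies to every multiple of $V^L$.

\begin{lemma} \label{source}
For $z \geq 0$ and $0 \leq r \leq L-1$,
\begin{equation} \label{gain}
  r^{d-2} V^L_r(r,z) \geq \left( \frac{r}{2r+z+1} \right)^d .
\end{equation}
Moreover,
\begin{equation} \label{cost}
  \int_0^\infty r^{d-2} V^L_z(r,0)^2 \, dr \lec \ell(L) :=
  \begin{cases} \log L, & d = 3, \\ 1, & d \geq 4. \end{cases}
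\end{equation}
\end{lemma}

\begin{proof}
For~\eqref{gain}, keep only the interval $1 \leq a \leq 1+r$, on which the denominator is at most $(2r+z+1)^d$. For~\eqref{cost}, note that
\[
  0 \leq V^L_z(r,0) \lec \int_1^L (r+a)^{1-d} \, da
  \leq \min \left\{ (1+r)^{2-d}, \, L r^{1-d} \right\}.
\]
The integral in~\eqref{cost} is therefore bounded by a constant times
\[
  \int_0^L (1+r)^{2-d} \, dr + L^2 \int_L^\infty r^{-d} \, dr \lec \ell(L). \qedhere
\]
\end{proof}

\subsection{Locating the vorticity and the proof of Theorem~\ref{lower}}

Fix $t \in [0,T_{max})$, and set
\begin{equation} \label{choices}
  H = \frac{6 Z(0)}{m}, \qquad
  \delta = \left( \frac{m}{6AH} \right)^{\frac{1}{d-1}}, \qquad
  L = 2 + \left( \frac{6 R(t)}{m} \right)^{\frac{1}{d-1}} .
\end{equation}
With respect to $\om \, dr dz$, the subsets
\[
  \{ z > H \}, \qquad \{ r < \delta, \ z \leq H \}, \qquad \{ r > L-1 \}
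\]
of $\Pi_+$ have masses at most $Z(0)/H$, $AH\delta^{d-1}$ and $R(t)/(L-1)^{d-1}$. These bounds come from Proposition~\ref{zprop}, from~\eqref{push}, and from the definition of $R$, respectively. Each is at most $m/6$, so the rectangle $\{ \delta \leq r \leq L-1, \ 0 \leq z \leq H \}$ has mass at least $m/2$. Using~\eqref{gain} there, and $V^L_r \geq 0$ elsewhere, we get
\begin{equation} \label{pairing}
  \iint_{\Pi_+} r^{d-2} V^L_r \, \om \, dr dz \geq
  c_0 := \frac m2 \left( 2 + \frac{H+1}{\delta} \right)^{-d},
\end{equation}
and $c_0$ does not depend on $t$.

Take $V = \lambda V^L$ in~\eqref{key}, with $\lambda > 0$. By~\eqref{pairing} and~\eqref{cost},
\[
  \frac{\dot R(t)}{d-1} \geq c_0 \lambda - C_0 \lambda^2 \ell(L), \qquad C_0 = C_0(d).
\]
The choice $\lambda = c_0 / (2 C_0 \ell(L))$ gives
\begin{equation} \label{ode}
  \dot R(t) \gec \frac{1}{\ell(L)} .
\end{equation}
In particular $R$ is increasing.

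If $d \geq 4$, then~\eqref{ode} says $\dot R \gec 1$, so $R(t) \gec t$. If $d=3$, it says $\dot R \log(2+R) \gec 1$, so $R(t) \log(2+R(t)) \gec t$. Considering the cases $R(t) \leq t$ and $R(t) > t$, we conclude that $R(t) \gec t/\log(2+t)$. Since also $R(t) \geq R(0) > 0$, this proves~\eqref{rates}, and with it Theorem~\ref{lower}. \hfill $\Box$

\section{Appendix: a faster rate}

The following refinement uses the conservation of $\|u\|_{L^2}$, which is standard for solutions of this regularity.

\begin{proposition}
Under the hypotheses of Theorem~\ref{lower}, $R(t) \gec (1+t)^{\frac{d-1}{2}}$ for all $d \geq 3$ and $t \in [0,T_{max})$.
\end{proposition}

\begin{proof}
Fix $T \in (0,T_{max})$, and define $L$ by~\eqref{choices} at time $T$. Since $R$ is increasing, the proof of~\eqref{pairing} works with this $L$ for all $t \leq T$. Write
\[
  v(r,t) = u_r(r,0,t), \qquad \phi(r) = r^{d-2} V^L_r(r,0), \qquad h(r) = \min\{ r^{d-2}, 1 \}.
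\]
Directly from the definition of $V^L$ we have $0 \leq \phi \lec \min\{ r^{d-1}, 1, L/r \}$, and so $\int_0^\infty \phi^2 h^{-1} dr \lec L$. Subtracting the identities~\eqref{exact} for $V = V^L$ and $V = -V^L$ shows that the left side of~\eqref{pairing} equals $\int_0^\infty \phi v \, dr$. By the Cauchy--Schwarz inequality,
\begin{equation} \label{wall}
  \int_0^\infty h v^2 \, dr \gec \frac1L, \qquad 0 \leq t \leq T .
\end{equation}

Let $g(r) = \int_0^r h \leq r$ and $P(t) = \iint_{\Pi_+} g \, \om \, dr dz \geq 0$. H\"older's inequality gives $P(T) \lec R(T)^{1/(d-1)} \lec L$, and~\eqref{push} gives $\dot P = \iint_{\Pi_+} h u_r \om \, dr dz$. Multiply~\eqref{flux}, with $w = u$, by the bounded Lipschitz function $\min\{1, r^{2-d}\}$, and integrate by parts as before. This yields
\begin{equation} \label{pdot}
  \dot P = \frac12 \int_0^\infty h v^2 \, dr
  + (d-2) \iint_{\Pi_+ \cap \{r > 1\}} \frac{u_r u_z}{r} \, dr dz .
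\end{equation}
Since $r^{-1} \leq r^{d-2}$ for $r > 1$, the last integral is at most
\[
  \left( \iint_{\Pi_+} \frac{u_r^2}{r} \, dr dz \right)^{\frac12}
  \left( \iint_{\Pi_+} r^{d-2} u_z^2 \, dr dz \right)^{\frac12} \lec (-\dot Z)^{\frac12}
\]
in absolute value, by Proposition~\ref{zprop} and conservation of energy. Integrating~\eqref{pdot} over $[0,T]$ and using~\eqref{wall},
\[
  \frac TL \lec P(T) + \int_0^T (-\dot Z)^{\frac12} \, dt \lec L + \sqrt{T Z(0)} .
\]
Thus $T \lec L^2 + L \sqrt T$, and so $1 + T \lec L^2$. Finally, $L^{d-1} \lec R(T)$ because $R(T) \geq R(0) > 0$.
\end{proof}

\end{document}
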